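\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\begin{document}
\title{A short proof of the R\'enyi uniformity guarantees for $k^*$-universal hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hashing a weak random source with a seeded function yields a nearly uniform string. For $k^*$-universal hash functions, Pathegama and Barg made this precise by a one-shot bound on the $\alpha$-R\'enyi divergence from uniformity, valid for every real $\alpha\in(1,k]$. We give a short proof of their bound, with the same hypotheses and the same constants. It rests on one elementary inequality for the weights in a single hash bucket. This inequality holds for every value of the seed, generates the recurrence for the Stirling numbers, and covers integer and non-integer orders together. It also gives a sharper bound for non-integer $\alpha>2$, and it applies without change to hashing with side information.
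\end{abstract}

\section{Introduction}

Cryptographic protocols are designed for uniform keys, while the available sources of randomness are usually biased and only partly known. The standard remedy is to apply a function drawn from a universal hash family \cite{CW}. By the leftover hash lemma (LHL) \cite{ILL}, the result is close to uniform in total variation, even given the seed, once its length is somewhat below the min-entropy of the source.

Later versions of the LHL ask less of the source and say more about the output. Bennett et al.\ \cite{BBCM} worked with collision entropy and the KL divergence. Hayashi \cite{H} and Hayashi and Tan \cite{HT} treated R\'enyi measures of order up to $2$. Pathegama and Barg \cite{PB} reached all orders $\alpha\in(1,k]$ by using $k^*$-universal functions, for which collisions of up to $k$ inputs are no more likely than for a random function. Their bound has since been applied to the strong converse exponent of privacy amplification \cite{LLY}.

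The proof in \cite{PB}, which is the only one we know of, has two parts. For integer orders, it expands a power of the output distribution, sorts the terms by set partitions, and applies H\"older's inequality to each block. For the other orders, a longer second argument splits the expansion into two sums and sorts each by partitions again. One sum is then estimated by H\"older's inequality, and the other by Jensen's inequality for a measure built from the partition.

\vspace*{.1in}
\emph{Our results.} We prove the main results of \cite{PB} (Theorems~\ref{thm:lhl} and~\ref{thm:main} below) without expanding the power. We fix one hash bucket and attach to it a two-parameter family of sums over distinct elements, whose expectations are bounded directly by universality. Lemma~\ref{lem:step} shows that such a sum, multiplied by a power $\theta\in(0,1]$ of the weight of the bucket, is at most a combination of three sums from the same family. The bound follows by iterating the lemma and taking one expectation. No set partitions or blockwise estimates occur, and non-integer orders need no separate argument.

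The method has two by-products. The LHL that \cite{PB} gives for integer orders holds for all real $\alpha\in[2,k]$ with the same constant (Section~\ref{sec:sharp}). The version with side information, whose proof is sketched in \cite{PB}, follows by a change of weights (Section~\ref{sec:side}).

Several ingredients come from earlier work. Splitting a fractional power by subadditivity is the device used in \cite{H} for one input and in \cite{PB} for several. Sums over distinct indices are a standard tool for limited independence \cite{SSS}. Our exchange of two indices is the classical proof of Chebyshev's sum inequality \cite{HLP}. Kavian et al.\ \cite{KMYMA}, who study fully random binning by a multinomial expansion, use the probabilistic form of that inequality to merge products of moments. What we add is to make the exchange inside a fixed bucket, one factor at a time, which turns the expansion into a recurrence.

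\section{Preliminaries}

Let $q\ge2$ and $m\ge1$ be integers, and let $U_m$ be uniform on the set $\zz_q^m$ of $q$-ary strings of length $m$. All random variables take finitely many values, and $P_X$ is the distribution of $X$.

\subsection{Measures of randomness and proximity}
For $\alpha>1$, the R\'enyi entropy and the R\'enyi divergence of order $\alpha$ are
\begin{align*}
H_\alpha(X)&=\frac1{1-\alpha}\log_q\sum_xP_X(x)^\alpha,\\
D_\alpha(P\|Q)&=\frac1{\alpha-1}\log_q\sum_xQ(x)\Big(\frac{P(x)}{Q(x)}\Big)^\alpha,
\end{align*}
where $P\ll Q$ and the last sum runs over the support of $Q$.

\subsection{Hash functions}
Let $\cX$ and $\cS$ be finite sets, and let the seed $S$ be uniform on $\cS$.

\begin{definition}[\cite{PB}]
Let $k\ge2$ be an integer. A function $h:\cS\times\cX\to\zz_q^m$ is \emph{$k^*$-universal} if
\begin{equation}\label{eq:univ}
\Pr\big(h(S,x_1)=\dots=h(S,x_l)\big)\le q^{-m(l-1)}
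\end{equation}
whenever $2\le l\le k$ and $x_1,\dots,x_l\in\cX$ are distinct.
\end{definition}

For $l=1$, inequality \eqref{eq:univ} holds trivially. From now on, $h$ is $k^*$-universal and $X$ is a random variable on $\cX$ independent of $S$. The quantity to be bounded is
\[
\Delta_\alpha:=D_\alpha(P_{h(S,X),S}\|P_{U_m}P_S).
\]

\section{Bucket weights and uniformity guarantees}\label{sec:main}

We first state the result in the usual form of an LHL.

\begin{theorem}[{\cite[Thm.~III.1]{PB}}]\label{thm:lhl}
Let $\epsilon>0$ and $\alpha\in\{2,\dots,k\}$. If
\begin{equation}\label{eq:length}
m\le H_\alpha(X)-\log_q\Big(\frac{\alpha^2}{2\epsilon(\alpha-1)\ln q}\Big),
\end{equation}
then $\Delta_\alpha\le\epsilon$.
\end{theorem}

It follows from a bound that holds for every $m$ and for real orders. The bound involves the Stirling numbers of the second kind. We need only their recursive definition: $\st11=1$, $\st jl=0$ unless $1\le l\le j$, and
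\begin{equation}\label{eq:stirling}
\st{j+1}l=l\st jl+\st j{l-1},\qquad j\ge1.
\end{equation}

\begin{theorem}[{\cite[Thms.~III.2, III.3]{PB}}]\label{thm:main}
Let $\alpha\in(1,k]$, and put $n=\lceil\alpha\rceil-1$ and $t=q^{m-H_\alpha(X)}$. Then
\begin{equation}\label{eq:main}
q^{(\alpha-1)\Delta_\alpha}\le\sum_{l=1}^n\st nl\big(l\,t^{\alpha-l}+t^{n-l}\big).
\end{equation}
In particular, if $\alpha$ is an integer, then
\begin{equation}\label{eq:integer}
q^{(\alpha-1)\Delta_\alpha}\le\sum_{l=1}^\alpha\st\alpha l t^{\alpha-l}.
\end{equation}
\end{theorem}

In \cite{PB}, the right-hand side of \eqref{eq:main} is written as two sums, with the index of the second shifted by one.

The proof uses the following notation. Let $B$ be a finite set whose elements have positive weights $w_x$. For an integer $l\ge1$ and a real $a\ge0$, put
\[
L=\sum_{x\in B}w_x,\qquad
T_l(a)=\sum_{(x_1,\dots,x_l)}w_{x_1}^a\cdot w_{x_1}\cdots w_{x_l},
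\]
where the second sum is over the ordered $l$-tuples of \emph{distinct} elements of $B$. Empty sums are zero. For example, $L=T_1(0)$ and $L^2=T_1(1)+T_2(0)$. If all the weights equal $1$, then $T_l(a)$ is the falling factorial $L(L-1)\cdots(L-l+1)$, so that $LT_l=lT_l+T_{l+1}$. The next lemma extends this identity, as an inequality, to arbitrary weights and to fractional powers of~$L$.

\begin{lemma}\label{lem:step}
For $0<\theta\le1$,
\begin{equation}\label{eq:step}
L^\theta\,T_l(a)\le l\,T_l(a+\theta)+(1-\theta)T_l(a)+\theta\,T_{l+1}(a).
\end{equation}
\end{lemma}

\begin{proof}
Given a tuple $(x_1,\dots,x_l)$, let $\pi=w_{x_1}\cdots w_{x_l}$, and let $R$ be the total weight of the other elements of $B$. On $[0,\infty)$, the function $z^\theta$ is subadditive and lies below its tangent at $z=1$. Hence
\[
L^\theta\le\sum_{i=1}^lw_{x_i}^\theta+R^\theta
\le\sum_{i=1}^lw_{x_i}^\theta+(1-\theta)+\theta R.
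\]
Multiply by $w_{x_1}^a\pi$ and sum over the tuples. The terms $1-\theta$ and $\theta R$ give $(1-\theta)T_l(a)$ and $\theta\,T_{l+1}(a)$. Each of the $l$ terms $w_{x_i}^\theta$ gives at most $T_l(a+\theta)$. Indeed, exchanging $x_1$ and $x_i$ permutes the tuples and preserves $\pi$, so
\begin{multline*}
T_l(a+\theta)-\sum w_{x_1}^aw_{x_i}^\theta\,\pi\\
=\frac12\sum(w_{x_1}^a-w_{x_i}^a)(w_{x_1}^\theta-w_{x_i}^\theta)\,\pi.
\end{multline*}
This is nonnegative because the two differences never have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U_m$ independent of $S$, put $w_x=q^mP_X(x)$, and let $B$ be the random bucket
\[
B=\{x\in\cX:\ w_x>0,\ h(S,x)=U_m\}.
\]
When $S=s$ and $U_m=u$, its weight is $L=q^mP_{h(S,X)|S}(u|s)$. By the definition of the divergence,
\begin{equation}\label{eq:moment}
q^{(\alpha-1)\Delta_\alpha}=\ee L^\alpha.
\end{equation}

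Let $1\le l\le k$ and $0\le a\le\alpha-1$. By \eqref{eq:univ}, any $l$ distinct points all lie in $B$ with probability at most $q^{-ml}$. Dropping the requirement of distinctness and then using Jensen's inequality, we get
\begin{align}
\ee T_l(a)&\le\sum_{x_1,\dots,x_l\in\cX}w_{x_1}^aP_X(x_1)\cdots P_X(x_l)\nonumber\\
&=\ee w_X^a\le\big(\ee w_X^{\alpha-1}\big)^{a/(\alpha-1)}=t^a.\label{eq:mean}
\end{align}

For $\theta=1$, Lemma~\ref{lem:step} reads $LT_l(a)\le lT_l(a+1)+T_{l+1}(a)$, which matches the recurrence \eqref{eq:stirling}. Starting from $L=T_1(0)$, induction on $j$ therefore gives
\begin{equation}\label{eq:power}
L^j\le\sum_{l=1}^j\st jl T_l(j-l),\qquad j\ge1.
\end{equation}
Take $j=n$, multiply by $L^\theta$ with $\theta=\alpha-n\in(0,1]$, and use the lemma once more:
\begin{multline*}
L^\alpha\le\sum_{l=1}^n\st nl\Big[l\,T_l(\alpha-l)\\
+(1-\theta)T_l(n-l)+\theta\,T_{l+1}(n-l)\Big].
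\end{multline*}
Every subscript here is at most $n+1\le k$, and every argument lies in $[0,\alpha-1]$. By \eqref{eq:mean}, the bracket has expectation at most $l\,t^{\alpha-l}+t^{n-l}$, which proves \eqref{eq:main}. If $\alpha=n+1$, then \eqref{eq:stirling} turns \eqref{eq:main} into \eqref{eq:integer}.
\end{proof}

\begin{remark}
For $a>0$ we have $\ee w_X^a=q^{a(m-H_{1+a}(X))}$. Omitting Jensen's inequality in \eqref{eq:mean} thus recovers also the finer estimates, in terms of entropies of lower order, that appear inside the proofs of \cite{PB}. For $\alpha\le2$, the right-hand side of \eqref{eq:main} is $1+t^{\alpha-1}$, the bound of \cite{H,HT}.
\end{remark}

In \cite{PB}, Theorem~\ref{thm:lhl} is deduced from \eqref{eq:integer} through a bound on Poisson moments. The recurrence \eqref{eq:stirling} is enough for this step too.

\begin{proof}[Proof of Theorem~\ref{thm:lhl}]
Let $F_j=\sum_{l=1}^j\st jl t^{j-l}$. Then $F_1=1$, and \eqref{eq:stirling} gives
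$F_{j+1}=\sum_{l=1}^j\st jl t^{j-l}(1+lt)\le e^{jt}F_j$. Hence
\begin{equation}\label{eq:F}
F_j\le e^{j(j-1)t/2}.
\end{equation}
By \eqref{eq:integer}, $\Delta_\alpha\le\alpha t/(2\ln q)$. Condition \eqref{eq:length} says that $t\le2\epsilon(\alpha-1)(\ln q)/\alpha^2$, so $\Delta_\alpha\le\epsilon$.
\end{proof}

\section{Sharper guarantees for non-integer orders}\label{sec:sharp}

The proof of the main results is now complete, and we turn to the by-products. We keep the notation $n$, $t$ and $\theta=\alpha-n$.

The term $l=n$ in \eqref{eq:main} equals $1+nt^\theta$. For fixed $\alpha$ and $q$ and small $\epsilon$, that bound can therefore give $\Delta_\alpha\le\epsilon$ only if the entropy loss $H_\alpha(X)-m$ is at least $\theta^{-1}\log_q(1/\epsilon)-O(1)$. For $\alpha>2$, the factor $\theta^{-1}$ can be removed.

\begin{theorem}\label{thm:lhl-real}
Theorem~\ref{thm:lhl} holds for every real $\alpha\in[2,k]$.
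\end{theorem}

We derive this from the following bound, which improves on \eqref{eq:main} because $(1+lt)^\theta\le1+lt^\theta$.

\begin{theorem}\label{thm:sharp}
For $\alpha\in(2,k]$,
\begin{equation}\label{eq:sharp}
q^{(\alpha-1)\Delta_\alpha}\le\sum_{l=1}^n\st nl t^{n-l}(1+lt)^\theta.
\end{equation}
\end{theorem}

\begin{proof}
For $\theta=1$ this is \eqref{eq:main}, so let $\theta<1$. Note that $n\ge2$. Fix $l\in\{1,\dots,n\}$ and put
\[
b=\frac{n-l}{n-1}(\alpha-1),\qquad c=\frac{n-l}{n-1}(\alpha-2).
\]
Then $(1-\theta)b+\theta c=n-l$, so $w_x^{n-l}L^\theta=(w_x^b)^{1-\theta}(w_x^cL)^\theta$. H\"older's inequality, applied jointly to the expectation and the sum over tuples, gives
\[
\ee[L^\theta T_l(n-l)]\le\big(\ee T_l(b)\big)^{1-\theta}\big(\ee[LT_l(c)]\big)^\theta.
\]
The numbers $b$, $c$ and $c+1$ lie in $[0,\alpha-1]$. By \eqref{eq:mean}, $\ee T_l(b)\le t^b$. By Lemma~\ref{lem:step} with exponent $1$ and \eqref{eq:mean}, $\ee[LT_l(c)]\le t^c(1+lt)$. Therefore
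\[
\ee[L^\theta T_l(n-l)]\le t^{n-l}(1+lt)^\theta.
\]
It remains to multiply \eqref{eq:power}, with $j=n$, by $L^\theta$, take expectations, and use \eqref{eq:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lhl-real}]
The case $\alpha=2$ is part of Theorem~\ref{thm:lhl}. For $\alpha>2$, inequalities \eqref{eq:sharp} and \eqref{eq:F} give
\[
q^{(\alpha-1)\Delta_\alpha}\le e^{n\theta t}F_n\le e^{(n^2+2n\theta)t/2}\le e^{\alpha^2t/2}.
\]
Hence $\Delta_\alpha\le\alpha^2t/(2(\alpha-1)\ln q)$, which is at most $\epsilon$ by \eqref{eq:length}.
\end{proof}

\begin{remark}
For a fully random function $h$, the weight of a bucket is a sum of independent nonnegative variables, and sharp bounds on the moments of such sums are known \cite{IS,Sch}. The point of Theorem~\ref{thm:lhl-real} is that it assumes only \eqref{eq:univ}.
\end{remark}

\section{Hashing with side information}\label{sec:side}

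Suppose now that an adversary observes a random variable $Z$, and that $S$ is independent of the pair $(X,Z)$. As in \cite{H,PB}, the randomness left in $X$ is measured by
\[
H_\alpha(X|Z)=\frac1{1-\alpha}\log_q\sum_{z}P_Z(z)\sum_xP_{X|Z}(x|z)^\alpha.
\]
The next statement contains Theorems~V.1 and~V.2 of \cite{PB}.

\begin{theorem}
Theorems~\ref{thm:lhl}, \ref{thm:main}, \ref{thm:lhl-real} and~\ref{thm:sharp} remain true when $H_\alpha(X)$ is replaced by $H_\alpha(X|Z)$ and $\Delta_\alpha$ by
\[
D_\alpha(P_{h(S,X),S,Z}\|P_{U_m}P_SP_Z).
\]
\end{theorem}

\begin{proof}
Take $U_m$ independent of $(S,Z)$, and define $B$ as before using the random weights $w_x=q^mP_{X|Z}(x|Z)$. When $(U_m,S,Z)=(u,s,z)$, we have $L=q^mP_{h(S,X)|S,Z}(u|s,z)$, so \eqref{eq:moment} holds for the new divergence.

Applying the first step of \eqref{eq:mean} conditionally on $Z$ gives $\ee T_l(a)\le\ee w_X^a$, where now $w_X=q^mP_{X|Z}(X|Z)$. Since $\ee w_X^{\alpha-1}=t^{\alpha-1}$ for $t=q^{m-H_\alpha(X|Z)}$, all of \eqref{eq:mean} holds with this $t$. The four proofs use the source and the hash function only through \eqref{eq:moment} and \eqref{eq:mean}, and Lemma~\ref{lem:step} holds for every choice of weights.
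\end{proof}

\section{Concluding remarks}

The uniformity guarantees of \cite{PB} are the average of an inequality that holds in each bucket for each seed. The hash family enters only in \eqref{eq:mean}, which makes the hypothesis easy to vary. For instance, if the right-hand side of \eqref{eq:univ} is multiplied by a constant $C\ge1$, then \eqref{eq:main} and \eqref{eq:sharp} hold with their right-hand sides multiplied by $C$. We have not determined the best possible bound in terms of $t$ for non-integer $\alpha>2$, and we do not claim that \eqref{eq:sharp} attains it.

\begin{thebibliography}{99}

\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, pp.~1915--1923, 1995.

\bibitem{CW} J.~L. Carter and M.~N. Wegman, ``Universal classes of hash functions,'' \emph{J. Comput. Syst. Sci.}, vol.~18, no.~2, pp.~143--154, 1979.

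\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd~ed. Cambridge University Press, 1952.

\bibitem{H} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, pp.~3989--4001, 2011.

\bibitem{HT} M.~Hayashi and V.~Y.~F. Tan, ``Equivocations, exponents, and second-order coding rates under various R\'enyi information measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~2, pp.~975--1005, 2017.

\bibitem{IS} R.~Ibragimov and Sh.~Sharakhmetov, ``The best constant in the Rosenthal inequality for nonnegative random variables,'' \emph{Statist. Probab. Lett.}, vol.~55, pp.~367--376, 2001.

\bibitem{ILL} R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from one-way functions,'' in \emph{Proc. 21st ACM Symp. Theory of Computing}, 1989, pp.~12--24.

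\bibitem{KMYMA} M.~Kavian, M.~M. Mojahedian, M.~H. Yassaee, M.~Mirmohseni, and M.~R. Aref, ``Output statistics of random binning: Tsallis divergence and its applications,'' arXiv:2304.12606, 2023.

\bibitem{LLY} S.-B. Li, K.~Li, and L.~Yu, ``Two-parameter R\'enyi information quantities with applications to privacy amplification and soft covering,'' arXiv:2511.02297, 2025.

\bibitem{PB} M.~Pathegama and A.~Barg, ``R\'enyi divergence-based uniformity guarantees for $k$-universal hash functions,'' arXiv:2410.16459, 2024.

\bibitem{Sch} G.~Schechtman, ``Extremal configurations for moments of sums of independent positive random variables,'' preprint, 2007.

\bibitem{SSS} J.~P. Schmidt, A.~Siegel, and A.~Srinivasan, ``Chernoff--Hoeffding bounds for applications with limited independence,'' \emph{SIAM J. Discrete Math.}, vol.~8, no.~2, pp.~223--250, 1995.

\end{thebibliography}
\end{document}
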